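\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\TT}{{\mathbb T}}
\newcommand{\Sp}{{\mathbb S}}
\newcommand{\CP}{{\mathbb{C}\mathrm{P}}}
\newcommand{\THH}{\mathrm{THH}}
\newcommand{\Tot}{\operatorname{Tot}}
\newcommand{\fib}{\operatorname{fib}}
\newcommand{\cofib}{\operatorname{cofib}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\trf}{\mathrm{trf}}
\newcommand{\Wh}{\mathrm{Wh}}
\newcommand{\rWh}{\widetilde{\mathrm{Wh}}}

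\title{String homotopy types and the Whitehead spectrum\\ of complex projective spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The circle group $\TT$ acts on the free loop space $LX$ by rotation.
We show that $\Sigma^\infty_+L\CP^r$, localized at a prime $p$, is
equivariantly a wedge of finite spectra if and only if $p>r$. For these
primes we identify the summands, and we determine the homotopy types of
$TC(\CP^r)$ and of the reduced smooth Whitehead spectrum of $\CP^r$.
After smashing with $MU$ we obtain decompositions at every prime.
Equivariant splittings exist at almost all primes for every formal simply
connected finite complex. For closed simply connected four-manifolds
with $b_2\geq 3$ we find the summands at all odd primes.
\end{abstract}

\section{Introduction}

For a simply connected finite complex $X$, consider the space $LX$ of free
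loops in $X$, with the action of the circle group $\TT$ which rotates the
loops. B\"okstedt and Ottosen \cite{BO} computed the mod $p$ cohomology of
the homotopy orbit space $L\CP^r_{h\TT}$. Our subject is the equivariant
stable homotopy type which lies behind those groups.

They gave three reasons for their computation. One was the closed geodesic
problem, which has now been solved for $\CP^r$ by Chen, Deng and Zhang
\cite{CDZ}. Another was the Chas--Sullivan structure, for which see
\cite{Hep}. The first reason on their list was to understand the topological
cyclic homology $TC(\CP^r)$, because of its relation to diffeomorphisms.
The relation goes through the smooth Whitehead spectrum
$\Wh(X)\simeq\Wh(*)\vee\rWh(X)$. For a compact manifold,
$\Omega^{\infty+2}\Wh(X)$ is the space of stable pseudoisotopies \cite{WJR}.

By \cite{BHM} and \cite{BCCGHM}, both $TC(X)$ and $\rWh(X)$ can be expressed
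through the $\TT$-spectrum $\Sigma^\infty_+LX$. When $X$ is a suspension, this
spectrum splits by a theorem of Carlsson and Cohen \cite{CC}, and one gets a
closed formula for $\rWh(X)$ \cite{CCGH}, \cite{BCCGHM}. For $\CP^r$ the energy
filtration splits stably if one forgets the action \cite{BOsplit}. But the
non-trivial differentials found in \cite{BO} show that it does not split
equivariantly.

We find a different decomposition, which does respect the action. It leads to
the following formula. Let $\CC(j)$ be the character of weight $j$, and let
$C_w\subset\TT$ be the subgroup of order $w$. For $p>r+1$ there is an
equivalence after $p$-completion
\[
\rWh(\CP^r)\;\simeq\bigvee_{w>r,\ (r+1)\nmid w}BC_w^{V_w},\qquad
V_w=\bigoplus_{w/(r+1)\leq j\leq w}\CC(j).
\]
The summands are Thom spectra, in other words stunted lens spectra. For $p=r+1$
there is one more explicit summand for each multiple of $p$. This is
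theorem \ref{th:main}, which also gives $TC(\CP^r)$, and which applies to the
quaternionic projective spaces and the Cayley plane as well.

We do not determine the homotopy type of $\rWh(\CP^r)$ at the primes
$p\leq r$. At those primes we determine its smash product with $MU$, and we
prove that $\Sigma^\infty_+L\CP^r$ has no equivariant decomposition into finite
spectra at all (theorem \ref{th:sharp}).

The phenomenon is not confined to projective spaces. The Carlsson--Cohen
splitting has an analogue, away from finitely many primes, for every formal $X$
and every homogeneous $X$ (theorem \ref{th:formal}). For closed simply connected
four-manifolds with $b_2\geq3$ we compute $\rWh$ at all odd primes. The answer
depends only on $b_2$ (theorem \ref{th:four}).

Here is an outline of the method. The spectrum $\Sigma^\infty_+LX$ is dual to
the topological Hochschild homology of the ring spectrum $F(X_+,\Sp)$. This is
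due to Cohen and Kuhn \cite{Kuhn}, and in its equivariant form to Malkiewich
\cite{Mal}, who applied it to suspensions in \cite{MalCircle}. Only the
associative multiplication is involved. An associative algebra is assembled
from cells, and in our situation the dimensions of the cells tend to $-\infty$.
Since $F(X_+,\Sp)$ is bounded below, almost none of the cells can obstruct a
map into it. This allows us to give it a grading, and a grading splits
Hochschild homology. For $\CP^r$ the graded ring is a truncated polynomial
algebra, and we read off the summands from the theorem of Hesselholt and Madsen
\cite{HM}.

The second ingredient is the $p$-fold iteration map, which identifies
$\Sigma^\infty_+LX$ with its own $C_p$ Tate construction. We use this in two
directions. Going down, it makes a finite summand smaller, which proves the
theorem about small primes. Going up, it lets us construct the summand of
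weight $pw$ from the summand of weight $w$, which handles four-manifolds.

Section \ref{sec:graded} introduces gradings and cells. Sections
\ref{sec:formal} and \ref{sec:projective} construct gradings for formal spaces
and for projective spaces. In section \ref{sec:Wh} we pass to the Whitehead
spectrum. The iteration map enters in section \ref{sec:iteration}, and
four-manifolds are treated in section \ref{sec:four}. In the appendix we
recover the cohomology groups of \cite{BO}.

{\em Notation}: The letter $X$ always denotes a simply connected finite
complex, and $R$ a connective $E_\infty$ ring spectrum. Algebras are
associative, that is $E_1$, and $T(K)$ is the free algebra on $K$. A
$\TT$-spectrum is a spectrum with a homotopy coherent $\TT$-action. It is
finite if the underlying spectrum is finite, and an equivalence is an
equivariant map which is an underlying equivalence. A spectrum is
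$k$-connective if its homotopy vanishes below degree $k$. We write $\simeq_p$
for equivalence after $p$-completion, and put
$\lambda_m=\CC(1)\oplus\dots\oplus\CC(m)$. The action of the fundamental class
of $\TT$ on homology is denoted by $\Delta$.

\section{Graded models of the dual ring spectrum}
\label{sec:graded}

By a graded $R$-algebra we mean an algebra $B=\bigvee_{w\geq0}B(w)$ in graded
$R$-modules with $B(0)=R$. We call $w$ the weight. Discarding the weights above
$m$ gives a graded algebra $B/(>m)$ and an algebra map $B\to B/(>m)$. The cyclic
bar construction of $B$ is graded by total weight, so $\THH^R(B)$ is a wedge of
$\TT$-spectra $\THH^R(B)(w)$.

\begin{definition}
A {\em grading} of $X$ over $R$ is a graded $R$-algebra $B$ together with an
equivalence of $R$-algebras $B\simeq F(X_+,R)$. We require that $B(w)=0$ for
large $w$, and that for $w>0$ the module $B(w)$ is a finite wedge of modules
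$\Sigma^{-j}R$ with $j\geq2$. We write $W_w$ for the $R$-linear dual of
$\THH^R(B)(w)$, and $X_w$ for the $R$-linear dual of $B(w)$.
\end{definition}

\begin{proposition}
\label{pr:split}
A grading gives an equivalence of $R$-modules with $\TT$-action
\[
R\wedge LX_+\simeq\bigvee_{w\geq0}W_w ,
\]
where each $W_w$ is a finite $R$-module. The map $X\to *$ induces the projection
onto $W_0=R$. The evaluation $\ev:LX\to X$ induces the wedge of the maps
$W_w\to X_w$ dual to the inclusion of the $0$-simplices.
\end{proposition}

\begin{proof}
The $\TT$-space $LX$ is the totalization of the cocyclic space
$X^{\bullet+1}$. Since $X$ is simply connected, the $\TT$-map
$\Sigma^\infty_+LX\to\Tot\Sigma^\infty_+X^{\bullet+1}$ is an equivalence
\cite{Kuhn}, \cite[theorem 1.1]{Mal}. The fiber of $\Tot_k\to\Tot_{k-1}$ is
$\Sigma^{-k}\Sigma^\infty(X_+\wedge X^{\wedge k})$, which is $k$-connective. So
this totalization commutes with smashing with $R$. The cocyclic module
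$R\wedge X_+^{\bullet+1}$ is dual to the cyclic bar construction of
$F(X_+,R)$. It follows that $R\wedge LX_+\simeq\prod_wW_w$, compatibly with the
two maps in the statement.

Choose $c$ such that $B(w)=0$ for $w>c$. The skeleton filtration builds
$\THH^R(B)(w)$ from the finitely many modules
\[
\Sigma^qB(w_0)\wedge_R\dots\wedge_RB(w_q),\qquad
w_0+\dots+w_q=w,\quad w_1,\dots,w_q>0.
\]
If such a module is non-zero and $\ell$ of the $w_i$ are positive, then
$\ell\geq q$ and $\ell\geq w/c$. Its cells have dimension at most
$q-2\ell\leq-w/c$. Hence $W_w$ is finite and $(w/c)$-connective, and the product
is a wedge.
\end{proof}

To construct gradings we use the standard decomposition of an algebra into
cells. See \cite{GKRW} for a general account.

\begin{lemma}
\label{le:cells}
A graded $R$-algebra $B$ is the colimit of graded algebras
$R=B_0\to B_1\to\cdots$ with the following properties.
\begin{enumerate}
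\item The map $B_w\to B$ is an equivalence in weights $\leq w$, and $B_w$ depends
only on $B/(>w)$.
\item $B_w$ is the pushout of $R\leftarrow T(K_w)\to B_{w-1}$ for a module $K_w$
of weight $w$. In particular, a map from $B_{w-1}$ to an ungraded algebra $A$
extends to $B_w$ if the composite $K_w\to A$ is null.
\item $\Sigma^2K_w\simeq(R\wedge_BR)(w)$. This module has a finite filtration
whose quotients are wedges of modules
$\Sigma^\ell B(w_1)\wedge_R\dots\wedge_RB(w_\ell)$, where the $w_i$ are positive
and have sum $w$.
\end{enumerate}
\end{lemma}

\begin{proof}
Given $B_{w-1}\to B$, let $K_w$ be the fiber of $B_{w-1}(w)\to B(w)$, and define
$B_w$ as the pushout. It maps to $B$. It has the usual filtration, starting
with $B_{w-1}$, whose quotients are alternating smash products of $B_{w-1}$ and
$\Sigma K_w$. So nothing changes below weight $w$, and in weight $w$ we obtain
the cofiber of $K_w\to B_{w-1}(w)$, which is $B(w)$. This proves 1 and 2.

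The reduced bar construction preserves colimits of augmented algebras and sends
$T(K)$ to $\Sigma K$. So the passage from $B_{w-1}$ to $B_w$ adds $\Sigma^2K_w$
to it, in weight $w$. The filtration in 3 is the skeleton filtration of the bar
construction.
\end{proof}

\section{Formal spaces}
\label{sec:formal}

We say that $X$ has {\em positive weights} if its rational cochain algebra is
quasi-isomorphic to a differential graded algebra with an additional grading by
weights $w\geq0$, which is respected by the differential and the product, and
whose weight zero part is $\QQ$.

A formal space has positive weights: give $H^w(X;\QQ)$ the weight $w$. This
covers compact K\"ahler manifolds \cite{DGMS}. Compact homogeneous spaces also
have positive weights. In the Cartan model, give an even generator of degree $j$
the weight $j$, and an odd generator of degree $j$ the weight $j+1$.

\begin{theorem}
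\label{th:formal}
If $X$ has positive weights, then $X$ has a grading over $\Sp[1/N]$ for some
integer $N$. In particular, $\Sigma^\infty_+LX[1/N]$ is $\TT$-equivariantly a wedge
of finite $\Sp[1/N]$-modules.
\end{theorem}

\begin{proof}
Put $A=F(X_+,\Sp)$. The assumption provides a grading $B'$ of $X$ over $H\QQ$.
Choose $c\geq1$ such that $B'(w)=0$ for $w>c$, and put $m=c(\dim X+1)$.

By lemma \ref{le:cells}, the algebra $B'_m$ is built from finitely many rational
spheres. This algebra and its map to $A\wedge H\QQ$ are specified by finitely
many attaching maps and null-homotopies. Each of these has a finite source, so by
induction on the weight they are all defined after inverting some integer $N$.
We obtain a graded $\Sp[1/N]$-algebra $C$ with finitely many cells, and an
algebra map $C\to A[1/N]$ whose rationalization is $B'_m\to A\wedge H\QQ$.

The bar construction of $C$ is finite in each weight. By induction, using its
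skeleton filtration, each $C(w)$ is a finite module. The map
\[
\bigvee_{w\leq m}C(w)\to A[1/N]
\]
is a rational equivalence of finite modules. We enlarge $N$ so that it is an
equivalence, and so that each $C(w)$ with $w\leq m$ is a wedge of
$\Sp[1/N]$-spheres. For $w>0$ these spheres have dimension at most $-2$, and for
$c<w\leq m$ there are none.

Let $B=C/(>m)$. We have the algebra map $B_m=C_m\to C\to A[1/N]$. By part 3 of
lemma \ref{le:cells}, the module $K_w$ of $B$ has cells of dimension at most
$-w/c-2$. For $w>m$ this is less than $-\dim X$. Since $A$ is
$(-\dim X)$-connective, every map $K_w\to A[1/N]$ is null. So our map extends to
an algebra map $B\to A[1/N]$. Its underlying module map is the equivalence
displayed above. The last statement follows from proposition \ref{pr:split}.
\end{proof}

\section{The free loop space of a projective space}
\label{sec:projective}

Fix integers $a,r\geq1$ and put $n=r+1$. Let $P=T(S^{-2a})/(>r)$ be the
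truncated free $\Sp$-algebra on a generator of weight one. Thus
$P(w)=S^{-2aw}$ for $w\leq r$.

\begin{lemma}
\label{le:truncated}
Suppose that $x\in R^{2a}(X)$ is such that $1,x,\dots,x^r$ is a basis of $R^*(X)$
over $\pi_*R$. Then $R\wedge P$ is a grading of $X$ over $R$.
\end{lemma}

\begin{proof}
The algebra $A=F(X_+,R)$ is $(-2ar)$-connective, and $x$ defines a map of
$\Sp$-algebras $P_1=T(S^{-2a})\to A$. We extend it over the remaining cells of $P$.

The homology of $\Sp\wedge_P\Sp$ is
$\operatorname{Tor}_*^{\ZZ[x]/(x^n)}(\ZZ,\ZZ)$. Indeed, in each weight the bar
spectral sequence has a single row. The periodic resolution shows that
$\operatorname{Tor}_j$ is one copy of $\ZZ$, of weight $w_j$, where
$w_{2i}=ni$ and $w_{2i+1}=ni+1$. So for $w\geq2$ the finite spectrum $K_w$ is
contractible, unless $w=w_j$ for some $j\geq2$. In that case it is a sphere of
dimension
\[
-2aw_j+j-2\;\leq\;-2a(n+j-2)+j-2\;<\;-2ar .
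\]
Hence all maps $K_w\to A$ are null, and we obtain an algebra map $P\to A$. The
induced map of $R$-algebras $R\wedge P\to A$ takes a basis to a basis.
\end{proof}

\begin{example}
\label{ex:R}
For $X=\CP^r$ the lemma applies to $R=MU$, $ku$, $H\ZZ$ and $H\FF_p$.

It applies to $R=\Sp_{(p)}$ whenever
\begin{equation}
\label{eq:range}
H^*(X;\ZZ_{(p)})=\ZZ_{(p)}[x]/(x^{r+1}),\quad |x|=2a,\qquad p>a(r-1)+1.
\end{equation}
The obstructions to lifting $x$ to stable cohomotopy have coefficients in
$\pi_j\Sp_{(p)}$ with $1\leq j\leq 2a(r-1)-1<2p-3$, and these groups vanish. The
powers of a lift form a basis, by the Whitehead theorem. The condition is $p>r$
for $\CP^r$, it is $p>2r-1$ for $\mathbb{H}\mathrm{P}^r$, and it is $p>5$ for the
Cayley plane.
\end{example}

We now describe the summands. For $w\geq1$ put
\[
d=\lfloor (w-1)/n\rfloor,\qquad V_w=a\lambda_w-\lambda_d .
\]
Define a $\TT$-spectrum $N_w$ by
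\[
\Sigma N_w=
\begin{cases}
(\TT/C_w)_+\wedge S^{V_w}, & n\nmid w,\\
\fib\big((\TT/C_w)_+\wedge S^{V_w}\to(\TT/C_{w/n})_+\wedge S^{V_w}\big), & n\mid w,
\end{cases}
\]
where the map is the transfer of the $n$-fold covering. Put
$M_w=\Sigma(N_w)_{h\TT}$. So $M_w$ is the Thom spectrum $BC_w^{V_w}$ if
$n\nmid w$, and it is the fiber of the transfer
$BC_w^{V_w}\to BC_{w/n}^{V_w}$ if $n\mid w$. In the second case $N_w$ is a mod
$n$ Moore spectrum, so $N_w$ and $M_w$ vanish at the primes which do not
divide $n$.

\begin{theorem}
\label{th:loops}
Under the assumption of lemma \ref{le:truncated} there is a $\TT$-equivariant
equivalence
\[
R\wedge LX_+\simeq R\wedge\Big(\Sp\vee\bigvee_{w\geq1}N_w\Big).
\]
\end{theorem}

\begin{proof}
By proposition \ref{pr:split} it suffices to show that $N_w$ is dual to
$\THH(P)(w)$.

Let $Z_w$ be the weight $w$ part of the cyclic bar construction of the pointed
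monoid $\{0,1,x,\dots,x^r\}$ with $x^n=0$. For the free monoid on $x$, the weight
$w$ part is the quotient of the standard cyclic set $\Lambda[w-1]$ by the free
action of $C_w$. Its realization is $\TT\times_{C_w}\Delta^{w-1}$, where $C_w$
permutes the vertices cyclically \cite[\S7.2]{HMWitt}. We get $Z_w$ by collapsing
the simplices in which some exponent exceeds $r$. They form a $\TT$-subspace
$\TT\times_{C_w}\Delta'$. Hesselholt and Madsen \cite[theorem B]{HM} prove that
there is an equivariant cofibration sequence
\begin{equation}
\label{eq:HM}
(\TT/C_{w/n})_+\wedge S^{\lambda_d}\to(\TT/C_w)_+\wedge S^{\lambda_d}\to Z_w .
\end{equation}
The first map is the projection, and the first term is omitted if $n\nmid w$.

Let $J$ be a cofibrant orthogonal spectrum representing $S^{-2a}$, so that $P$ is
represented by $\bigvee_{i\leq r}J^{\wedge i}$. In weight $w$, the cyclic bar
construction of $T(J)$ has one copy of $J^{\wedge w}$ for each simplex of
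$\Lambda[w-1]/C_w$, and the structure maps permute the factors cyclically. That
is, it equals $\Lambda[w-1]_+\wedge_{C_w}J^{\wedge w}$. Passing to $P$ removes the
same simplices as before. Therefore
\[
\THH(P)(w)\simeq\TT_+\wedge_{C_w}\big(\Delta^{w-1}/\Delta'\wedge J^{\wedge w}\big).
\]
The $C_w$-spectrum $J^{\wedge w}$ is the inverse of the sphere of
$2a\RR[C_w]=a\CC[C_w]$. This representation is the restriction of the
$\TT$-representation $a\lambda_w$. So we may move $J^{\wedge w}$ outside the
induction, and we get $\THH(P)(w)\simeq Z_w\wedge S^{-a\lambda_w}$.

Now dualize (\ref{eq:HM}). The dual of $(\TT/C_w)_+$ is $\Sigma^{-1}(\TT/C_w)_+$,
and the dual of the projection is the transfer. The result is $N_w$.
\end{proof}

\section{The Whitehead spectrum}
\label{sec:Wh}

For a functor of $X$, a tilde denotes the fiber of the map induced by $X\to *$.
Put $E=\Sigma^\infty_+LX$, fix a prime $p$, and let $\psi:LX\to LX$ be the $p$-fold
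iteration map. We use three known results about Waldhausen's $A(X)$.

First, $\Wh(X)$ is the cofiber of the unit $\Sigma^\infty_+X\to A(X)$, and the unit
is naturally split by the trace $A(X)\to E$ followed by $\ev$ \cite{Wald},
\cite{WJR}. Second, the cyclotomic trace gives
$\tilde A(X)\simeq_p\widetilde{TC}(X)$, since $X$ is simply connected
\cite{BCCGHM}. Third, after $p$-completion $TC(X)$ is the homotopy pullback of
\[
E\xrightarrow{\;1-\psi\;}E\xleftarrow{\;\trf\;}\Sigma E_{h\TT},
\]
where $\trf$ is the circle transfer and the trace factors through the projection
to the left hand term \cite[theorem 5.17]{BHM}, \cite[theorem IV.3.6]{NS}. In
particular $TC(*)\simeq_p\Sp\vee\Sigma\CP^\infty_{-1}$.

The following consequence goes back to \cite{BCCGHM}. We include the deduction.

\begin{lemma}
\label{le:Wh}
$\rWh(X)\simeq_p\fib\big(\ev\circ\trf:\Sigma\tilde E_{h\TT}\to\Sigma^\infty X\big)$.
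\end{lemma}

\begin{proof}
Let $L$ be the fiber of $\ev:\tilde E\to\Sigma^\infty X$. By the three results,
$\rWh(X)$ is the pullback of $\trf$ along the restriction of $1-\psi$ to $L$. Since
$\ev\circ\psi=\ev$, this restriction is a self-map of $L$ followed by
$L\to\tilde E$. So it suffices to show that $\psi$ is nilpotent on each group
$H_j(L;\FF_p)=H_j(LX,X;\FF_p)$.

Consider the relative Serre spectral sequence of $\ev$. On the fiber, $\psi^m$ is
the $p^m$th power map of $\Omega X$. On the Hopf algebra $H_*(\Omega X;\FF_p)$ it
induces the convolution power
$\mathrm{id}^{*p^m}=\epsilon+(\mathrm{id}-\epsilon)^{*p^m}$, where $\epsilon$ is the
unit for convolution. This vanishes in the positive degrees below $p^m$. So $\psi$
is nilpotent on the $E^2$ page in each total degree, and the claim follows.
\end{proof}

\begin{proposition}
\label{pr:Wh}
If $X$ has a grading over $R$, then for every prime $p$
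\[
R\wedge\rWh(X)\simeq_p\bigvee_{w\geq1}\fib\big(\Sigma(W_w)_{h\TT}\to X_w\big).
\]
In particular, if $X$ has positive weights, then $\rWh(X)$ itself has such a
decomposition at all but finitely many primes.
\end{proposition}

\begin{proof}
Combine lemma \ref{le:Wh} with proposition \ref{pr:split} and theorem
\ref{th:formal}. The transfer is natural for maps of $\TT$-spectra.
\end{proof}

We return to projective spaces. For $w\leq r$ we have $V_w=a\lambda_w$, and
$P(w)\to\THH(P)(w)$ is the inclusion of a fiber in a Thom spectrum over the circle
$\TT/C_w$. So the dual map $N_w\to S^{2aw}$ has degree $\pm1$ on the top cell. Its
composite with the circle transfer is a map $t_w:BC_w^{V_w}\to S^{2aw}$. The
composite $\Sigma N_w\to\Sigma(N_w)_{h\TT}\to N_w$ induces $\Delta$, and the orbit
map $\TT\to\TT/C_w$ has degree $w$. Hence $t_w$ has degree $\pm w$ on the bottom
cell.

\begin{theorem}
\label{th:main}
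Under the assumption of lemma \ref{le:truncated}, for instance for $X=\CP^r$ and
$R=MU$, we have for every prime $p$
\[
R\wedge\rWh(X)\simeq_p
R\wedge\Big(\bigvee_{1\leq w\leq r}\fib(t_w)\vee\bigvee_{w>r}M_w\Big).
\]
If $X$ and $p$ satisfy (\ref{eq:range}), for instance if $X=\CP^r$ and $p>r$, then
\[
\rWh(X)\simeq_p\bigvee_{w>r}M_w,\qquad
TC(X)\simeq_p\Sigma^\infty_+X\vee\Sigma\CP^\infty_{-1}\vee\bigvee_{w>r}M_w .
\]
\end{theorem}

\begin{proof}
The first formula is proposition \ref{pr:Wh} for the grading $R\wedge P$. Under
(\ref{eq:range}) we can take $R=\Sp_{(p)}$. Then $p>r$, so for $w\leq r$ the
spectrum $BC_w^{V_w}$ is $p$-locally a sphere and $t_w$ is a $p$-local equivalence.
Finally, $\widetilde{TC}(X)\simeq_p\Sigma^\infty X\vee\rWh(X)$.
\end{proof}

\begin{remark}
Let $X=\CP^r$ and $p>r+1$. If neither $p$ nor $r+1$ divides $w$, then $M_w$ is
$p$-locally the sphere $S^{2(w-d)}$. The first $p$-torsion in $\pi_*\rWh(\CP^r)$
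comes from the weight $w=p$. It is a group of order $p$ in degree
$2p+1-2\lfloor(p-1)/(r+1)\rfloor$.
\end{remark}

\section{The iteration map and the small primes}
\label{sec:iteration}

In this section and the next, $\TT$-spectra are bounded below and are implicitly
$p$-completed. Homology has coefficients in $\FF_p$ unless we say otherwise, and
$H=H\FF_p$. We write $u$ for the degree two generator of $H^*(B\TT)$ and for its
image in $H^*(BC_p)$.

For a $\TT$-spectrum $F$, let $\Phi F$ be the Tate construction $F^{tC_p}$ with its
action of $\TT/C_p\cong\TT$. The theorems of Lin and Gunawardena say that
$\Phi\Sp$ is the $p$-complete sphere, see \cite[theorem III.1.7]{NS}. If $Y$ is a
finite $C_p$-complex, its free cells do not contribute to the Tate construction.
So
\begin{equation}
\label{eq:local}
(R\wedge Y_+)^{tC_p}\simeq R^{tC_p}\wedge Y^{C_p}_+ .
\end{equation}
The map $\psi$ identifies $LX$ with its $C_p$ fixed points, and so it defines a
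$\TT$-map $\varphi:E\to\Phi E$. The first half of the next lemma is
\cite[theorem IV.3.7]{NS}.

\begin{lemma}
\label{le:Segal}
The map $\varphi$ is an equivalence, and the natural map
$H^{tC_p}\wedge\Phi E\to(H\wedge E)^{tC_p}$ is injective on homotopy groups.
\end{lemma}

\begin{proof}
By edgewise subdivision, $R\wedge LX_+$ is the totalization of
$R\wedge(X^{\bullet+1})^p_+$, where $C_p$ permutes the $p$ factors. The $k$th layer
of the $\Tot$ tower is again $k$-connective. So homotopy orbits commute with the
limit of the tower, and so do homotopy fixed points. By (\ref{eq:local}),
\[
(R\wedge LX_+)^{tC_p}\simeq\Tot\big(R^{tC_p}\wedge X_+^{\bullet+1}\big).
\]
For $R=\Sp$ the right hand side is $E$, and the equivalence is induced by the
inclusion of the fixed points. This is the first statement. The spectrum
$H^{tC_p}$ is both the wedge and the product of the spectra $\Sigma^iH$ for
$i\in\ZZ$. So for $R=H$ the right hand side is $\prod_i\Sigma^iH\wedge E$, and the
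map in the second statement is the map from the wedge to the product.
\end{proof}

\begin{theorem}
\label{th:sharp}
The $p$-localization of $\Sigma^\infty_+L\CP^r$ is $\TT$-equivariantly a wedge of
finite $p$-local spectra if and only if $p>r$.
\end{theorem}

\begin{proof}
For $p>r$ this is theorem \ref{th:loops} and example \ref{ex:R}.

Let $p\leq r$, so that $r\geq2$. By theorem \ref{th:loops} with $R=H$, the groups
$H_1(E)$ and $H_2(E)$ are one dimensional and $\Delta:H_1(E)\to H_2(E)$ is an
isomorphism. The group $H^2(E)$ is generated by the pullback $x$ of the generator of
$H^2(\CP^r)$. We have $x^p\neq0$, as one sees by restricting to the constant loops.

If there is a decomposition as in the statement, then $E$ has an equivariant wedge
summand $F$ such that $H^2(F)\neq0$ and $H_*(F)$ is finite dimensional. Choose such
a summand with $\dim H_*(F)$ minimal. By lemma \ref{le:Segal}, $\Phi F$ is also an
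equivariant summand of $E$. We will show that it contradicts the minimality.

{\em The dimension drops.} The Tate spectral sequence for $(H\wedge F)^{tC_p}$ has
$E^2=\hat H^{-*}(C_p)\otimes H_*(F)$, which has dimension $\dim H_*(F)$ in each total
degree. Since the action extends to $\TT$, the differential $d^2$ is $u\Delta$. It is
non-zero, because $F$ contains both $H_1(E)$ and $H_2(E)$. The injection in lemma
\ref{le:Segal} restricts to the summand $F$, by naturality. Hence
\[
\dim H_*(\Phi F)=\dim\pi_0(H^{tC_p}\wedge\Phi F)
\leq\dim\pi_0(H\wedge F)^{tC_p}<\dim H_*(F).
\]

{\em The group $H^2(\Phi F)$ is non-zero.} Let $e$ and $e'$ be the idempotents of
$E$ belonging to $F$ and $\Phi F$, so that $\varphi\circ e'=\Phi(e)\circ\varphi$. A
class $z\in H^j_{C_p}(LX)$ is a $C_p$-map $E\to\Sigma^jH$. The composite
$z^{tC_p}\circ\varphi$ is the image of $\psi^*z$ under the injection of
$H^*(LX)\otimes H^*(BC_p)$ into the $H^{tC_p}$-cohomology of $E$. It follows that
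\begin{equation}
\label{eq:commute}
\psi^*(e^*z)=(e'^*\otimes1)(\psi^*z).
\end{equation}
Take the sum of the pullbacks of the hyperplane bundle under the evaluations at the
$p$th roots of unity. This is a $C_p$-vector bundle over $LX$, and we let $z$ be its
Euler class. The underlying class of $z$ is $x^p$, and
\[
\psi^*z=\prod_{j=0}^{p-1}(x+ju)=x^p-u^{p-1}x .
\]
Since $x^p$ is obtained from $x$ by a Steenrod operation, and $e^*x=x$, we have
$e^*(x^p)=x^p$. So the underlying class of $\psi^*(e^*z)$ is $x^p\neq0$.

If $e'^*x=0$, then $e'^*(x^p)=0$ for the same reason, and the right hand side of
(\ref{eq:commute}) vanishes. This is impossible, so $H^2(\Phi F)\neq0$.
\end{proof}

\section{Four-manifolds}
\label{sec:four}

Call a $\TT$-spectrum {\em small} if its restriction to $C_p$ lies in the thick
subcategory generated by $\Sp$ and $(C_p)_+$. Finite $\TT$-complexes are small, and
the small spectra are closed under duals and smash products. If $F$ is small, the
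natural maps
\[
\Phi F\wedge\Phi F'\to\Phi(F\wedge F'),\qquad
H^{tC_p}\wedge\Phi F\to(H\wedge F)^{tC_p}
\]
are equivalences, since they are so for the two generators. In particular $\Phi$
commutes with the duality functor $D$ on small spectra.

\begin{lemma}
\label{le:Frobenius}
For a grading over $\Sp_{(p)}$, the spectra $W_w$ are small. We have
$\Phi W_{pw}\simeq W_w$, and $\Phi W_w=0$ if $p\nmid w$.
\end{lemma}

\begin{proof}
By duality it suffices to prove the same for $\THH(B)(w)$. After edgewise
subdivision, this is the realization of $q\mapsto(Q_q^{\wedge p})(w)$, where
$Q_q=B^{\wedge(q+1)}$. This simplicial spectrum equals its $w$-skeleton, so $\Phi$
commutes with the realization.

As a $C_p$-spectrum, $(Q_q^{\wedge p})(w)$ is the wedge of a finite induced spectrum
and, if $p\mid w$, of $Q_q(w/p)^{\wedge p}$. Since $Q_q(w/p)$ is a finite wedge of
spheres, these pieces are small. The Tate diagonal
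$Q_q(w/p)\to(Q_q(w/p)^{\wedge p})^{tC_p}$ is an equivalence
\cite[theorem III.1.7]{NS}. The realization of these maps is the cyclotomic
Frobenius, which is $\TT$-equivariant, see \cite[\S III.2]{NS} and
\cite[appendix A]{AMMN}.
\end{proof}

The next lemma says that a spectrum with homology in two adjacent degrees can be
reconstructed from its Tate construction, up to free summands.

\begin{lemma}
\label{le:lift}
Let $O$ and $W$ be small, with homology concentrated in the degrees $k$ and $k+1$.
Assume that $\Phi O\simeq\Phi W$ and that $\dim H_*(O)=\dim H_*(\Phi O)$. Then $W$ is
equivalent to the wedge of $O$ and finitely many copies of $\TT_+\wedge S^k$.
\end{lemma}

\begin{proof}
Put $G=DO\wedge W$. By \cite[corollary I.4.3 and lemma II.4.2]{NS} there is a
cofibration sequence
\[
\Sigma G_{h\TT}\to G^{h\TT}\to G^{t\TT}\simeq(\Phi G)^{h\TT}.
\]
On $\pi_0$, the second map sends a $\TT$-map $f:O\to W$ to $\Phi f$. Since $G$ is
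$(-1)$-connective, $\pi_{-1}\Sigma G_{h\TT}=0$. So there is an $f$ such that $\Phi f$
is an equivalence. It induces an equivalence on $(H\wedge-)^{tC_p}$, and hence, by the
same lemma of \cite{NS}, on $(H\wedge-)^{t\TT}$.

The Tate spectral sequence for $(H\wedge W)^{t\TT}$ has two rows, which lie in total
degrees of opposite parity. So, naturally in $W$,
\[
\pi_*(H\wedge W)^{t\TT}\cong
(\ker\Delta\oplus\operatorname{coker}\Delta)\otimes\FF_p[u,u^{-1}],
\qquad\Delta:H_k(W)\to H_{k+1}(W).
\]
The same holds for $O$, where the assumption on dimensions forces $\Delta=0$. Thus $f$
maps $H_k(O)$ isomorphically to $\ker\Delta$, and $H_{k+1}(O)$ isomorphically to
$\operatorname{coker}\Delta$.

Choose a basis of a complement of $\ker\Delta$ in $H_k(W)$, and lift it to $\pi_kW$.
The lifts define $\TT$-maps $\TT_+\wedge S^k\to W$. Together with $f$ they give an
isomorphism on homology, and therefore an equivalence.
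\end{proof}

Now let $p$ be odd, and let $X$ be a closed simply connected four-manifold with
second Betti number $b\geq3$. Over a field $\FF$, put
\[
U=\FF\langle y_1,\dots,y_b\rangle\Big/\Big(\sum q_{ij}y_iy_j\Big),\qquad|y_i|=1,
\]
where $(q_{ij})$ is the matrix of the cup product. Let $c_w$ be the dimension of the
degree $w$ part of $U/[U,U]$ for $\FF=\QQ$, where $[U,U]$ is the span of the graded
commutators. It depends only on $b$, because all non-degenerate forms of rank $b$
are isomorphic over $\CC$. Put $m(w)=c_w-c_{w/p}$, where the second term is omitted
if $p\nmid w$.

\begin{lemma}
\label{le:fourgrading}
The manifold $X$ has a grading over $\Sp_{(p)}$ with the following properties. For
$w\neq2$ the homology of $W_w$ lies in the degrees $w$ and $w+1$. For all $w$ the
rank of $W_w$ in degree $w$ is $c_w$. Finally, $W_2$ is a wedge of copies of
$\TT_+\wedge S^2$ and one copy of $\TT_+\wedge S^3$.
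\end{lemma}

\begin{proof}
The attaching map of the top cell is stably of order at most two. So
$A=F(X_+,\Sp_{(p)})$ is the wedge of $p$-local spectra $S^0\vee V\vee S^{-4}$, where $V$
is a wedge of $b$ copies of $S^{-2}$. We have $\pi_{-4}A=H^4(X;\ZZ_{(p)})$, and the cup
product maps $\pi_{-4}(V\wedge V)$ onto this group.

Give $V$ weight one. Let $C$ be obtained from $T(V)$ by attaching cells in weight two
which kill a basis of the kernel of the cup product. Then $T(V)\to A$ extends to $C$,
and $C(0)\vee C(1)\vee C(2)\to A$ is an equivalence. Put $B=C/(>2)$. For $w\geq3$, lemma
\ref{le:cells} shows that $K_w$ has cells of dimension at most $-w-2<-4$. So
$B_2\to C\to A$ extends to an equivalence $B\to A$.

In each weight the skeleton spectral sequence of $\THH(B)$ has a single row. So for
$\FF=\FF_p$ or $\QQ$ the homology of the $p$-local spectrum $W_w$ is dual to the weight
$w$ part of the Hochschild homology of $H^*(X;\FF)$. This algebra is Koszul with dual
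$U$, and the dual of its Koszul complex for Hochschild homology is
$H_*(X;\FF)\otimes U$, see \cite{BB}. In weight $w$ it reads
\[
U_{w-2}\to U_{w-1}^{\oplus b}\to U_w,
\]
in the degrees $w+2$, $w+1$, $w$. The kernel on the left is the graded center of $U$,
and the cokernel on the right is $U/[U,U]$. This gives the rank $c_w$.

The center is $\FF$, as is also shown in \cite{BB}. To see it, extend scalars so that
the relation is $y_1y_2+y_2y_1+\sum_{i\geq3}y_i^2$. The words not containing $y_1y_2$
form a basis. This basis is preserved by multiplication by $y_3$ on either side. So, as
in a free algebra, a homogeneous element which commutes with $y_3$ up to sign is a
multiple of some $y_3^k$. For $k>0$ it does not commute with $y_1$ up to sign. This
proves the statement for $w\neq2$.

In weight two, the normalized Hochschild complex over $\ZZ_{(p)}$ is
\[
H^2\otimes H^2\to(H^2\otimes H^2)\oplus H^4\xrightarrow{\;0\;}H^4,\qquad
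\xi\otimes\eta\mapsto(\xi\otimes\eta+\eta\otimes\xi,\,-\xi\eta).
\]
Its homology is torsion free, since $p$ is odd. So $W_2$ is non-equivariantly a wedge of
spheres of dimensions $2$, $3$ and $4$, with exactly one of dimension $4$. Since
$\Phi W_2=0$, the Tate spectral sequence shows that $\Delta$ is exact on $H_*(W_2)$.
Choose spheres which represent a basis of $H_2(W_2)$ and a class in $H_3(W_2)$ on which
$\Delta$ is non-zero. The resulting map from a wedge of free orbits is an isomorphism on
homology.
\end{proof}

Two families of small $\TT$-spectra will occur. The first is
\[
O_{v,i}=\TT_+\wedge_{C_{p^i}}(S^v)^{\wedge p^i},\qquad v\geq1,\quad i\geq0.
\]
For the second, put $Y_0=\TT_+\wedge S^3$, and for $\ell\geq1$ put
\[
Y_\ell=\Sigma^{-1}\cofib\big((\TT/C_{p^{\ell-1}})_+\to(\TT/C_{p^\ell})_+\big)\wedge S^{\mu_\ell},
\qquad\mu_\ell=\lambda_{p^\ell}+\CC(p^\ell)-\CC(p^{\ell-1}).
\]
All of these have two dimensional homology. For $O_{v,i}$ it lies in the degrees $vp^i$
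and $vp^i+1$. For $\ell\geq1$ the spectrum $Y_\ell$ is a mod $p$ Moore spectrum with cells
in the degrees $2p^\ell$ and $2p^\ell+1$. By taking fixed points we see that
\[
\Phi O_{v,i+1}\simeq O_{v,i},\qquad\Phi Y_{\ell+1}\simeq Y_\ell
\qquad(i,\ell\geq0).
\]

\begin{theorem}
\label{th:four}
Let $X$ be a closed simply connected four-manifold with $b_2\geq3$, and let $p$ be an
odd prime. Then
\begin{align*}
\Sigma^\infty_+LX&\simeq_p\Sp\vee\bigvee_{v,i}(O_{v,i})^{\vee m(v)}\vee\bigvee_{\ell\geq0}Y_\ell
\qquad\text{as $\TT$-spectra},\\
\rWh(X)&\simeq_p\bigvee_{(v,i)\neq(1,0)}\Big(\Sigma(S^v)^{\wedge p^i}_{hC_{p^i}}\Big)^{\vee m(v)}
\vee\bigvee_{\ell\geq1}\cofib\big(BC_{p^{\ell-1}}^{\mu_\ell}\to BC_{p^\ell}^{\mu_\ell}\big).
\end{align*}
\end{theorem}

\begin{proof}
We show by induction on $w\geq1$ that $W_w$ is the wedge of $m(v)$ copies of $O_{v,i}$ for
each factorization $w=vp^i$, together with $Y_\ell$ if $w=2p^\ell$. For $w=2$ this is lemma
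\ref{le:fourgrading}.

Let $w\neq2$. If $p\nmid w$, put $O=0$. If $p\mid w$, let $O$ be obtained from the
decomposition of $W_{w/p}$ by raising each index $i$ and $\ell$ by one. By lemma
\ref{le:Frobenius} we have $\Phi O\simeq\Phi W_w$. Both $O$ and $W_w$ have homology in the
degrees $w$ and $w+1$, and $\dim H_*(O)=\dim H_*(\Phi O)$. By lemma \ref{le:lift}, $W_w$ is
the wedge of $O$ and some copies of $O_{w,0}$. The rank of $O$ in degree $w$ is $c_{w/p}$
if $p\mid w$, and zero otherwise. So the number of copies is $m(w)$. This proves the first
formula.

For the second we use proposition \ref{pr:Wh}. We have $X_w=0$ for $w>2$. For $w=1,2$
the map $W_w\to X_w$ is an isomorphism on $H_{2w}$, and $\Delta$ maps onto $H_{2w}(W_w)$.
So $\ev\circ\trf$ maps $\Sigma(W_1)_{h\TT}$ by an equivalence to $X_1$, and it maps
$\Sigma(Y_0)_{h\TT}=S^4$ by an equivalence to $X_2$. The fiber is equivalent to the wedge of
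the remaining summands.
\end{proof}

\begin{remark}
The summand $Y_\ell$ contributes a group of order $p$ to $H_{2p^\ell}(LX;\ZZ)$ for each
$\ell\geq1$. This is a topological counterpart of the torsion in the zeroth Hochschild
homology of preprojective algebras, which was conjectured by Rains and established by
Schedler \cite{Sch}.
\end{remark}

\section{Appendix: Coefficients in $\FF_p$}

Take $X=\CP^r$ and $R=H\FF_p$ in theorem \ref{th:loops}, with $p$ arbitrary. We list the
contributions to the $\FF_p[u]$-module $H^*(L\CP^r_{h\TT};\FF_p)$. The weight zero gives one
copy of $\FF_p[u]$.

Let $w=(r+1)i+j$ with $1\leq j\leq r$. Then $V_w$ has real dimension $2k=2(ri+j)$, and the
contribution is $H^*(BC_w;\FF_p)$ shifted by $2k-1$. If $p\nmid w$, this is one class of degree
$2k-1$ which is annihilated by $u$. If $p\mid w$, it is free on generators of degrees $2k-1$
and $2k$.

Let $w=(r+1)i$ with $i\geq1$. There is no contribution unless $p\mid(r+1)$. In that case $N_w$
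has one class in each of the degrees $2ri$ and $2ri+1$. The homology of $\Phi N_w$ is also two
dimensional, so the contribution is free on generators of these two degrees.

This is the description of the string cohomology groups given in \cite{BO}. The number
$(r+1)i+j$, whose divisibility by $p$ governs the answer there, is the weight.

\end{document}
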